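\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\K}{\mathbf{K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Lin}{\mathbf{Lin}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\BS}{\mathbf{S}}

\title{Amalgamating blueprints in categorical abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be an abstract elementary class, let $H=\beth_{(2^{\LS(\K)})^+}$, and suppose that $\K$ is categorical in one cardinal $\Lambda=\Lambda^{<H}$. We prove in ZFC that the Ehrenfeucht--Mostowski blueprints of $\K$ of size $\LS(\K)$ have amalgamation and carry a symmetric independence relation with unique amalgams. We also prove a uniqueness theorem for their canonical systems in every finite dimension. No amalgamation, tameness, or closure operator is assumed of $\K$. These results are a step towards transferring categoricity upward from the Hanf number. The transfer itself is not proved here.
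\end{abstract}

\maketitle

\section{Introduction}

Shelah's categoricity conjecture for abstract elementary classes (AECs) has an eventual form and a sharp form. Write $h(\lambda)=\beth_{(2^\lambda)^+}$. The sharp form says that an AEC $\K$ categorical in one cardinal $\geq h(\LS(\K))$ is categorical in all such cardinals. The eventual form asks only for some threshold.

The eventual form was proved for universal classes by Vasey \cite{Va17} and for multiuniversal classes by Ackerman, Boney and Vasey \cite{ABV}. Shelah and Vasey \cite{SV} proved it for all AECs, assuming a proper class of strongly compact cardinals. Two recent preprints treat the general case.

\begin{fact}[\cite{OA1,OA2}]\label{recent}
\leavevmode
\begin{enumerate}
\item An AEC categorical in unboundedly many cardinals is categorical in all sufficiently large cardinals.
\item Under CH, some AEC with $\LS(\K)=\aleph_0$ is categorical in every cardinal $\geq h(\aleph_1)$ but not in $h(\aleph_0)$.
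\end{enumerate}
\end{fact}

Thus the downward half of the sharp conjecture can fail. This leaves the upward half, and with it the question of how much structure follows from one categoricity cardinal near the Hanf number.

The known upward transfers rest on amalgamation and on uniqueness of amalgams of $n$-dimensional systems. Amalgamation has been derived from categoricity using large cardinals \cite{MS,KS}, the weak diamond \cite[Chapter I]{Sh09}, or a closure operator \cite{Va17,ABV}. Higher uniqueness was obtained from instances of the weak GCH or from large cardinals in \cite{Sh83,SV}, and from quasiminimality in \cite{BHHKK}. In \cite{OA1}, both are obtained at certain large closure cardinals, starting from unboundedly many categoricity cardinals.

We work at $\LS(\K)$ itself, and from a single categoricity cardinal. The price is a change of objects. Models are replaced by \emph{blueprints}, that is, Ehrenfeucht--Mostowski functors from linear orders to $\K$, and embeddings are replaced by natural transformations. Some restriction is necessary, since the class in Fact \ref{recent}(2) does not have amalgamation.

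Suppose that $\K$ is categorical in $\Lambda=\Lambda^{<h(\LS(\K))}$, for instance in $2^{h(\LS(\K))}$. Our main results are the following.
\begin{itemize}
\item Blueprints have amalgamation and joint embedding (Theorem \ref{split}).
\item They have an independence relation with existence, uniqueness, symmetry and transitivity, over every blueprint as a base (Theorem \ref{indep}).
\item For every $n$, a natural embedding of the boundary of a canonical $n$-dimensional system extends to the whole system (Theorem \ref{higher}).
\end{itemize}
A blueprint can be evaluated at any linear order, so these theorems solve amalgamation problems in $\K$ in all cardinals, including those above $\Lambda$ (Corollary \ref{models}).

This falls short of the upward half of Shelah's conjecture. We prove no categoricity transfer, and we need the arithmetic assumption on $\Lambda$. Remark \ref{missing} says what is missing.

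The main idea is that precomposing a blueprint with an endofunctor of linear orders behaves like taking an ultrapower. Under a measurable cardinal, Kolman and Shelah \cite{KS} obtain amalgamation by embedding extensions of a model into its iterated ultrapowers. We prove the analogous statement for blueprints, with the Erd\H{o}s--Rado theorem in place of the measure.

Several ingredients are not new. The functorial view of blueprints goes back to Makkai and Par\'e \cite{MP}, and extensions of blueprints are studied by Shelah in \cite{Sh15}. Theorem \ref{reverse} is a version of an argument of Shelah \cite[Chapter IV, \S1]{Sh09}; see \cite{BV} for the role of the cardinal arithmetic, and \cite{OA1} for a version from unbounded categoricity. Lemmas \ref{count} and \ref{cuts} are the classical counting arguments of Morley and Shelah. Fact \ref{recent} is not used in any proof.

\section{Preliminaries}

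We assume familiarity with the axioms of an AEC, as in \cite{Ba}. Maps between models are always $\K$-embeddings. The following is in force throughout.

\begin{hyp}
$\K$ is an AEC, $\lambda\geq\LS(\K)$, and $H=h(\lambda)$. The class $\K$ is categorical in an infinite cardinal $\Lambda$ with $\Lambda^{<H}=\Lambda$.
\end{hyp}

A set, tuple or order is \emph{small} if its size is less than $H$. Note that $H$ is a strong limit and that $\operatorname{cf}\Lambda\geq H$.

Let $\Lin$ be the category of linear orders, including the empty one, with order embeddings. We write $\BI=(I_1,\dots,I_n)$ for an object of $\Lin^n$.

\begin{defin}
A \emph{blueprint in $n$ variables} is a functor $\Phi:\Lin^n\to\K$ such that:
\begin{enumerate}
\item $\Phi$ preserves directed colimits;
\item $\|\Phi(\BI)\|\leq\lambda$ whenever $\BI$ is finite;
\item $\|\Phi(\Lambda,\dots,\Lambda)\|=\Lambda$.
\end{enumerate}
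A \emph{morphism} of blueprints is a natural transformation.
\end{defin}

Every element of $\Phi(\BI)$ comes from a finite suborder of $\BI$. Hence $\|\Phi(\BI)\|\leq|\BI|+\lambda$. Blueprints and their morphisms are determined by their restrictions to finite orders, and may be defined there.

\begin{defin}
A \emph{stretching} is a functor $L:\Lin^n\to\Lin^n$ together with a natural embedding $e:\BI\to L(\BI)$, its \emph{unit}. We require that $L$ preserve directed colimits and that $|L(\BI)|\leq\lambda$ for finite $\BI$.
\end{defin}

A composite of stretchings is a stretching. If $\Phi$ is a blueprint, then so is $\Phi L=\Phi\circ L$, and $\eta=\Phi e:\Phi\to\Phi L$ is a morphism. Every morphism $f:\Phi\to\Psi$ induces $fL:\Phi L\to\Psi L$, and
\begin{equation}\label{nat}
fL\circ\eta=\eta\circ f.
\end{equation}

\begin{example}
\leavevmode
\begin{enumerate}
\item The functors $I\mapsto I+\lambda$, $I\mapsto I+I$ and $I\mapsto I+I\times I$ are stretchings.
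\item If $\K$ is the class of vector spaces over a countable field, then sending $I$ to the space with basis $I$ is a blueprint.
\item In general, $\K$ has a model of size at least $H$. Shelah's presentation theorem and Morley's method therefore give a blueprint in one variable; see \cite{Ba}.
\end{enumerate}
\end{example}

We use two standard combinatorial facts. The first is the Erd\H{o}s--Rado argument behind Morley's omitting types theorem \cite{Mo}.

\begin{fact}\label{morley}
Let $|C|\leq2^\lambda$, and for each $\alpha<(2^\lambda)^+$ let $c_\alpha:[\beth_\alpha]^{<\omega}\to C$. Then there are $d_m\in C$, for $m<\omega$, with the following property. For every $m$ there are $\alpha$ and $u\in[\beth_\alpha]^m$ such that $c_\alpha(v)=d_{|v|}$ for all $v\subseteq u$.
\end{fact}

\begin{fact}\label{orders}
For every infinite cardinal $\theta$, some linear order of size $\theta$ has more than $\theta$ initial segments.
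\end{fact}

\section{Some model theory of the categorical model}

\subsection{Reversing embeddings}

\begin{thm}\label{reverse}
Let $M,N\in\K_\Lambda$, let $f:M\to N$, and let $a$ be a small tuple from $M$. Then there is $r:N\to M$ with $rf(a)=a$.
\end{thm}

\begin{proof}
Consider pairs $(M,a)$ with $M\in\K_\Lambda$ and $a$ a small tuple from $M$. By categoricity, they have at most $\Lambda^{<H}=\Lambda$ isomorphism types. Let $S(M,a)$ be the set of isomorphism types of pairs into which $(M,a)$ embeds. If $M\leq_\K N$, then $S(N,a)\subseteq S(M,a)$.

Call $a$ \emph{closed in $M$} if $S(N,a)=S(M,a)$ for every extension $N\in\K_\Lambda$ of $M$. A closed tuple stays closed in every such extension.

Every small tuple is closed in some extension. Otherwise we could build an increasing continuous chain $\langle M_i:i<\Lambda^+\rangle$ in $\K_\Lambda$ along which $S(M_i,a)$ strictly decreases. This is impossible for subsets of a set of size at most $\Lambda$.

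A model in $\K_\Lambda$ has $\Lambda$ small tuples, so it has an extension in $\K_\Lambda$ in which all of them are closed. Repeat this $\Lambda$ times, taking unions at limits. Since $\operatorname{cf}\Lambda\geq H$, every small tuple of the resulting model is closed in it. By categoricity, every small tuple of every model in $\K_\Lambda$ is closed.

In the situation of the theorem, the isomorphism type of $(M,a)$ therefore belongs to $S(M,a)=S(N,f(a))$.
\end{proof}

\begin{defin}
For small tuples $a$ from $M\in\K_\Lambda$ and $b$ from $N\in\K_\Lambda$, write $\tp(a)=\tp(b)$ if some embedding $M\to N$ sends $a$ to $b$.
\end{defin}

By Theorem \ref{reverse}, this is an equivalence relation. Every embedding in $\K_\Lambda$ preserves types. Types also have the \emph{extension property}: if $\tp(a)=\tp(b)$ and $c$ is a small tuple from $M$, then $\tp(ac)=\tp(bd)$ for some $d$ from $N$.

Call $\BI^*$ \emph{full} if each of its components has size $\Lambda$ and contains a copy of the ordinal $\Lambda$. Then $\Phi(\BI^*)\in\K_\Lambda$ for every blueprint $\Phi$.

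If $|\BI|\leq\Lambda$ and $a$ is a small tuple from $\Phi(\BI)$, we define $\tp(a)$ to be the type of its image in $\Phi(\BI^*)$, for any full $\BI^*\supseteq\BI$. The choice does not matter, because two full extensions of $\BI$ can be amalgamated over $\BI$ in a third. \emph{These types are preserved by maps induced by order embeddings, and by morphisms of blueprints.} We use this without further comment.

\subsection{Counting types}

In this subsection $\lambda\leq\sigma<H$ and $\theta=2^\sigma$. Thus $\theta^\sigma=\theta$ and $\theta^+<H$.

\begin{lem}\label{count}
Let $a$ be a tuple of size at most $\theta$ from $M\in\K_\Lambda$. As $b$ ranges over the tuples of size at most $\sigma$ from $M$, the type $\tp(ab)$ takes at most $\theta$ values.
\end{lem}

\begin{proof}
By categoricity we may assume that $M=\Phi(\Lambda)$ for a blueprint $\Phi$. Choose $J\subseteq\Lambda$ of size $\theta$ such that $a$ comes from $\Phi(J)$.

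Each entry of $b$ is the image of an element of some $\Phi(m)$, $m<\omega$, under an embedding $m\to\Lambda$. Let $X$ be the union of the ranges of these embeddings, and fix an enumeration of $X$ of length at most $\sigma$. Then $\tp(ab)$ can be computed in $\Phi(J\cup X)$. It is therefore determined by the following data:
\begin{itemize}
\item the chosen elements of the models $\Phi(m)$, and their embeddings $m\to X$;
\item the order on $X$;
\item the position of each member of $X$ relative to $J$.
\end{itemize}
Since $J$ is well-ordered, there are only $\theta$ positions. So there are at most $\theta^\sigma=\theta$ possibilities in all.
\end{proof}

\begin{lem}\label{cuts}
Let $T$ be a linear order of size $\theta$, let $\langle a_t:t\in T\rangle$ be tuples of size at most $\sigma$ from $M\in\K_\Lambda$, and let $p,q$ be types. Suppose that for more than $\theta$ initial segments $S$ of $T$ there is a tuple $b_S$ from $M$, of size at most $\sigma$, such that
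\[
\tp(a_tb_S)=p\ \text{ for }t\in S,\qquad \tp(a_tb_S)=q\ \text{ for }t\notin S.
\]
Then $p=q$.
\end{lem}

\begin{proof}
Otherwise the tuples $b_S$ have pairwise distinct types over $\langle a_t:t\in T\rangle$, contradicting Lemma \ref{count}.
\end{proof}

\subsection{From types to morphisms}

The next lemma turns equalities of types, each witnessed by an arbitrary embedding, into a single natural transformation.

\begin{lem}\label{transfer}
Let $\Theta$, $\Psi$ and $\Xi_1,\dots,\Xi_k$ be blueprints in $n$ variables, where $k\geq0$. Let $u_i:\Xi_i\to\Theta$ and $f_i:\Xi_i\to\Psi$ be morphisms. Suppose that whenever $\BI$ is small and $x_i$ enumerates $\Xi_i(\BI)$,
\[
\tp(u_1x_1,\dots,u_kx_k)=\tp(f_1x_1,\dots,f_kx_k).
\]
Then there are a stretching $L$ and a morphism $g:\Theta\to\Psi L$ with $gu_i=\eta f_i$ for all $i$.
\end{lem}

\begin{proof}
For a linear order $J$, write $J^\Delta=(J,\dots,J)$. Fix $\alpha<(2^\lambda)^+$, put $J=\beth_\alpha$, and choose a full $\BI^*\supseteq J^\Delta$. The hypothesis gives an embedding
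\[
g_\alpha:\Theta(J^\Delta)\to\Psi(\BI^*)
\]
which sends each $u_ix_i$ to the image of $f_ix_i$. When $k=0$, it exists by categoricity.

By induction on the size of a finite set $w\subseteq J$, choose nonempty suborders $S_j(w)\subseteq I^*_j$ of size at most $\lambda$, for $1\leq j\leq n$. Writing $\BS(w)=(S_1(w),\dots,S_n(w))$, we require:
\begin{itemize}
\item $w\subseteq S_j(w)$, and $S_j(v)\subseteq S_j(w)$ for all $v\subseteq w$;
\item $g_\alpha$ maps the image of $\Theta(w^\Delta)$ into the image of $\Psi(\BS(w))$.
\end{itemize}
By coherence, $g_\alpha$ induces a $\K$-embedding $g_w:\Theta(w^\Delta)\to\Psi(\BS(w))$. Fix a surjection from $\lambda$ onto each $S_j(w)$.

Now color $w$, naming its members and subsets by their positions. The first part of the color lists, for each $j$, all order and equality relations among the members of $w$ and the enumerated members of the sets $S_j(v)$, $v\subseteq w$. This identifies each $S_j(w)$ with an ordered quotient of $\lambda$. The second part of the color is the map $g_w$, read through these identifications. There are at most $2^\lambda$ possible colors, and the set of them does not depend on $\alpha$.

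Let $\langle d_m:m<\omega\rangle$ be given by Fact \ref{morley}. The color $d_m$ specifies an object $L'(m)$ of $\Lin^n$, an embedding $m^\Delta\to L'(m)$, and a $\K$-embedding $g'_m:\Theta(m^\Delta)\to\Psi(L'(m))$.

This color is realized by a set $w$ all of whose subsets $v$ have color $d_{|v|}$. The inclusions $\BS(v)\subseteq\BS(w)$ therefore define an embedding $L'(l)\to L'(m)$ for each order embedding $l\to m$, and this embedding is recorded in $d_m$. Functoriality of $L'$, naturality of $m^\Delta\to L'(m)$ and of $g'$, and the required equations on $\Xi_i(m^\Delta)$ can all be checked inside such a $w$, where they hold by construction. Extend $L'$ and $g'$ to all linear orders by directed colimits.

Finally, for $\BI\in\Lin^n$ put $J=I_1+\dots+I_n$ and $L(\BI)=L'(J)$. The unit is $\BI\to J^\Delta\to L'(J)$. Let $g$ be the composite of $\Theta(\BI)\to\Theta(J^\Delta)$ with $g'$.
\end{proof}

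\subsection{Symmetry of stretchings}

Let $\Phi$ be a blueprint and $L$ a stretching, both in one variable. There are two morphisms $\Phi L\to\Phi LL$, namely $i_0=\Phi Le$ and $i_1=\Phi eL$.

\begin{lem}\label{swap}
For every small order $I$ and every small tuple $x$ from $\Phi L(I)$,
\[
\tp(i_0x,i_1x)=\tp(i_1x,i_0x).
\]
\end{lem}

\begin{proof}
For a finite linear order $S$, let $L^S$ be the composite of copies of $L$ indexed by $S$, the least index being outermost. An embedding $S\to S'$ induces $L^S\to L^{S'}$, by inserting the unit at the missing positions. Since $e$ is natural, this is functorial in $S$.

Extend the construction to all linear orders $S$ by directed colimits. Then $(I,S)\mapsto\Phi(L^S(I))$ is a blueprint in two variables. For $s\in S$, let $x_s$ be the image of $x$ under the map induced by $\{s\}\subseteq S$. If $s<t$, then $\tp(x_s,x_t)=\tp(i_0x,i_1x)$.

Choose a small $\sigma\geq\lambda+|x|$, and put $\theta=2^\sigma$. Let $T$ be as in Fact \ref{orders}. Enlarge $T$ by inserting a point $c_S$ immediately above $S$, for each of $\theta^+$ initial segments $S$. Now apply Lemma \ref{cuts} with $a_t=x_t$ and $b_S=x_{c_S}$.
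\end{proof}

\section{Amalgamation}

\subsection{Retractions}

A \emph{retraction} for a morphism $f:\Phi\to\Psi$ is a morphism $r:\Psi\to\Phi L$, for some stretching $L$, such that $rf=\eta$.

\begin{thm}\label{split}
Every morphism of blueprints has a retraction. Blueprints in any fixed number of variables have amalgamation and joint embedding.
\end{thm}

\begin{proof}
Let $f:\Phi\to\Psi$. Since morphisms preserve types, Lemma \ref{transfer} applies to the pair $f:\Phi\to\Psi$ and $\mathrm{id}:\Phi\to\Phi$. It gives a retraction.

Given $f_\ell:\Phi\to\Psi_\ell$ for $\ell=1,2$, take a retraction $r_2:\Psi_2\to\Phi L_2$ for $f_2$. By \eqref{nat}, the morphisms
\begin{equation}\label{canon}
\eta:\Psi_1\to\Psi_1L_2,\qquad f_1L_2\circ r_2:\Psi_2\to\Psi_1L_2
\end{equation}
agree on $\Phi$. Joint embedding is the case $k=0$ of Lemma \ref{transfer}.
\end{proof}

\subsection{Independence}

In this subsection all blueprints have one variable. The amalgam \eqref{canon} appears to depend on $r_2$, and to treat its two sides differently. We show that, up to types, it does neither.

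\begin{lem}\label{canonical}
Let $f_\ell:\Phi\to\Psi_\ell$ for $\ell=1,2$. Let $I$ be small, and let $a_\ell$ enumerate $\Psi_\ell(I)$. The type of $(a_1,a_2)$ in the amalgam \eqref{canon} does not depend on $r_2$. It is also unchanged if the roles of $\Psi_1$ and $\Psi_2$ in the construction are exchanged.
\end{lem}

\begin{proof}
Take retractions $r_\ell:\Psi_\ell\to\Phi L_\ell$. Let $p(r_2)$ be the type of $(a_1,a_2)$ in $\Psi_1L_2$. Let $q(r_1)$ be its type in the exchanged amalgam $\Psi_2L_1$. It suffices to prove that $p(r_2)=q(r_1)$ for all choices of $r_1$ and $r_2$.

Write $e_\ell$ for the unit of $L_\ell$. The morphism $r_1L_2:\Psi_1L_2\to\Phi L_1L_2$ shows that
\[
p(r_2)=\tp\bigl((\Phi L_1e_2)r_1a_1,\ (\Phi e_1L_2)r_2a_2\bigr).
\]
Put $L=L_1L_2$. The natural maps $\iota_1=L_1e_2:L_1\to L$ and $\iota_2=e_1L_2:L_2\to L$ respect units. Let $x_\ell=(\Phi\iota_\ell)r_\ell a_\ell$, a tuple from $\Phi L(I)$.

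The maps $\iota_1$ and $\iota_2$ induce $L_1L_2\to LL$. Applying $\Phi$ to this map gives $p(r_2)=\tp(i_0x_1,i_1x_2)$. In the same way, the induced map $L_2L_1\to LL$ gives $q(r_1)=\tp(i_1x_1,i_0x_2)$. These types are equal by Lemma \ref{swap}, applied to $x=(x_1,x_2)$.
\end{proof}

\begin{defin}
Write $(\Phi;\Psi_1,\Psi_2;\Theta)$ for a commuting square of morphisms $\Phi\to\Psi_\ell\to\Theta$. The square is \emph{independent} if, for every small $I$, the pair $(a_1,a_2)$ has in $\Theta$ the type given by Lemma \ref{canonical}.
\end{defin}

For example, $(\Phi;\Psi,\Phi L;\Psi L)$ is always independent, because the identity of $\Phi L$ is a retraction for $\eta$.

An \emph{element} of a blueprint $\Psi$ is an element of some $\Psi(m)$ with $m<\omega$. As usual, elements of two extensions of $\Phi$ have the same \emph{Galois type over $\Phi$} if some amalgam over $\Phi$ identifies them. By Theorem \ref{split}, this is an equivalence relation.

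\begin{thm}\label{indep}
\leavevmode
\begin{enumerate}
\item \emph{Existence.} Every span of blueprints can be completed to an independent square.
\item \emph{Uniqueness.} If $(\Phi;\Psi_1,\Psi_2;\Theta)$ and $(\Phi;\Psi_1,\Psi_2;\Theta')$ are independent squares on the same span, then $\Theta$ embeds into an extension of $\Theta'$ over both $\Psi_1$ and $\Psi_2$.
\item \emph{Symmetry.} If $(\Phi;\Psi_1,\Psi_2;\Theta)$ is independent, then so is $(\Phi;\Psi_2,\Psi_1;\Theta)$.
\item \emph{Monotonicity.} Independence is preserved on extending $\Theta$, and on replacing $\Psi_\ell$ by a blueprint through which $\Phi\to\Psi_\ell$ factors.
\item \emph{Transitivity.} If $(\Phi;\Psi_1,\Psi_2;\Theta)$ and $(\Psi_1;\Psi_1',\Theta;\Theta')$ are independent, then so is $(\Phi;\Psi_1',\Psi_2;\Theta')$.
\item \emph{Local character.} Let $\Phi$ be the union of an increasing chain of blueprints $\Phi_i$, and let $a$ be an element of an extension $\Psi$ of $\Phi$. Then there are $i$, an independent square $(\Phi_i;\Phi,\Xi;\Theta)$, and an embedding $\Psi\to\Theta$ over $\Phi$ sending $a$ into $\Xi$.
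\item \emph{Stability.} There are at most $\lambda$ Galois types of elements over any blueprint.
\end{enumerate}
\end{thm}

\begin{proof}
Existence is witnessed by \eqref{canon}. Uniqueness is Lemma \ref{transfer} with $k=2$. Symmetry is part of Lemma \ref{canonical}. For monotonicity, use that morphisms preserve types, that a retraction restricts to a retraction, and symmetry.

\underline{Transitivity}: Apply Lemma \ref{transfer} to the first square and the amalgam \eqref{canon}. After composing stretchings, we obtain $g:\Theta\to\Psi_1L$ with two properties. First, $g$ is a retraction for $\Psi_1\to\Theta$. Second, its restriction to $\Psi_2$ is $f_1L\circ r$, for a retraction $r:\Psi_2\to\Phi L$.

Use $g$ to form the amalgam $\Psi_1'L$ of $\Psi_1'$ and $\Theta$ over $\Psi_1$. The second square is independent, so $\Psi_1'$ and $\Theta$ have the same joint types there as in $\Theta'$. Restricted to $\Psi_1'$ and $\Psi_2$, this amalgam is the one that \eqref{canon} builds over $\Phi$ from $r$. Hence the composite square is independent.

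\underline{Local character}: Let $r:\Psi\to\Phi L$ be a retraction, and say $a\in\Psi(m)$. Then $r(a)$ belongs to $\Phi(L(m))=\bigcup_i\Phi_i(L(m))$. For a suitable $i$, take $\Xi=\Phi_iL$ and $\Theta=\Phi L$.

\underline{Stability}: By Theorem \ref{split}, every Galois type over $\Phi$ is realized by some $a\in\Phi(L(m))$. Choose a finite $X\subseteq L(m)$ such that $a$ comes from $\Phi(X)$, and put
\[
L_0(I)=e[I]\cup\bigcup\{L(v)[X]: v:m\to I\text{ an order embedding}\}.
\]
Then $L_0$ is a stretching contained in $L$, and $a$ lies in the image of $\Phi L_0$.

The comparison of two members of $L_0(I)$ depends only on the generators from which they come and on the relative order of the finitely many indices involved. Thus $L_0$ is described by finite data, and there are countably many such stretchings up to isomorphism. Each $\Phi L_0$ has at most $\lambda$ elements.
\end{proof}

\subsection{Higher dimensions}

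Let $\Phi$ be a blueprint in one variable, and let $[n]=\{1,\dots,n\}$ with $n\geq1$. For $\BI=(I_1,J_1,\dots,I_n,J_n)$ and $s\subseteq[n]$, put
\[
\Phi_s(\BI)=\Phi(I_1+J_1^s+\dots+I_n+J_n^s),
\]
where $J_k^s=J_k$ if $k\in s$, and $J_k^s=\emptyset$ otherwise. These are blueprints in $2n$ variables, with morphisms $\Phi_s\to\Phi_t$ for $s\subseteq t$. We call this the \emph{canonical $n$-system} of $\Phi$. Types computed in $\Phi_s$ agree with those computed in $\Phi$.

\begin{thm}\label{higher}
Let $\Psi$ be any blueprint in $2n$ variables. Let $f_s:\Phi_s\to\Psi$, for $s\subsetneq[n]$, be morphisms commuting with the maps of the system. Then there are a stretching $L$ and a morphism $\Phi_{[n]}\to\Psi L$ extending every $\eta f_s$.
\end{thm}

\begin{proof}
Write $\partial_k=[n]\setminus\{k\}$ and $f_k=f_{\partial_k}$. We prove the following by induction on $m\leq n$.

\smallskip
\underline{Claim}: If $\BI$ is small and $b_k$ enumerates $\Phi_{\partial_k}(\BI)$, then
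\[
\tp(b_1,\dots,b_m)=\tp(f_1b_1,\dots,f_mb_m),
\]
where the left side is computed in $\Phi_{[n]}$ and the right side in $\Psi$.

\smallskip
The case $m=n$, together with Lemma \ref{transfer}, gives the theorem.

\smallskip
\underline{Proof of Claim}: For $m=1$, both sides equal the type of $b_1$ in $\Phi_{\partial_1}$.

Let $m>1$. Put $a=(b_1,\dots,b_{m-1})$ and $b=b_m$, and write $fa$ for $(f_1b_1,\dots,f_{m-1}b_{m-1})$. Let
\[
p=\tp(a,b),\qquad q=\tp(fa,f_mb).
\]
Put $\sigma=|\BI|+\lambda$ and $\theta=2^\sigma$, and take $T$ as in Fact \ref{orders}.

For an initial segment $S$ of $T$, obtain $\BI^S$ from $\BI$ by replacing
\[
I_m\ \text{ with }\ I_m+(S\times J_m),\qquad J_m\ \text{ with }\ (T\setminus S)\times J_m.
\]
Here $S\times J_m$ is the sum of $S$ copies of $J_m$. The sum of these two new components is $I_m+(T\times J_m)$, whatever $S$ is. Hence the model $N=\Phi_{[n]}(\BI^S)$ does not depend on $S$, and neither do its faces $\Phi_{\partial_k}(\BI^S)$ for $k<m$.

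For $t\in T$, let $a_t$ be the image of $a$ obtained by sending $J_m$ to its $t$-th copy. Its $k$-th component lies in $\Phi_{\partial_k}(\BI^S)$. Let $a_t^S$ be the tuple from $\Psi(\BI^S)$ obtained by applying $f_k$ to the $k$-th component, for each $k<m$. The tuple $b$ does not involve $J_m$, so it has a canonical image in $\Phi_{\partial_m}(\BI^S)$. Let $b^S$ be the result of applying $f_m$ to that image.

We make three observations.
\begin{enumerate}
\item The induction hypothesis, applied to the small object $\BI^S$, gives
\[
\tp\langle a_t^S:t\in T\rangle=\tp\langle a_t:t\in T\rangle.
\]
\item If $t\in S$, then $\tp(a_t^S,b^S)=p$. Indeed, the $t$-th copy of $J_m$ is now part of the component $I_m$ of $\BI^S$. So the $k$-th component of $a_t$ comes from $\Phi_{\partial_k\cap\partial_m}(\BI^S)$, on which $f_k$ and $f_m$ agree. Thus $(a_t^S,b^S)$ is obtained from $(a,b)$ by an order embedding followed by the single morphism $f_m$.
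\item If $t\notin S$, then $\tp(a_t^S,b^S)=q$. Indeed, sending $J_m$ to its $t$-th copy now defines an arrow $\BI\to\BI^S$ of $\Lin^{2n}$. By naturality of the $f_k$, this arrow carries $(fa,f_mb)$ to $(a_t^S,b^S)$.
\end{enumerate}

Extend $N$ to a model $M\in\K_\Lambda$ by enlarging its index order to a full one. By (1) and the extension property, for every $S$ there is a tuple $c_S$ from $M$ with
\[
\tp(\langle a_t:t\in T\rangle,c_S)=\tp(\langle a_t^S:t\in T\rangle,b^S).
\]
By (2) and (3), $\tp(a_t,c_S)$ is $p$ for $t\in S$ and $q$ for $t\notin S$. Lemma \ref{cuts} gives $p=q$. This proves the Claim, and the theorem.
\end{proof}

Evaluating at arbitrary linear orders gives statements about the models of $\K$.

\begin{cor}\label{models}
The following hold for orders of every cardinality.
\begin{enumerate}
\item Let $\Phi\to\Psi_1$ and $\Phi\to\Psi_2$ be morphisms of blueprints. Then $\Psi_1(\BI)$ and $\Psi_2(\BI)$ can be amalgamated over $\Phi(\BI)$.
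\item In the setting of Theorem \ref{higher}, the embeddings $f_s:\Phi_s(\BI)\to\Psi(\BI)$ extend simultaneously to an embedding of $\Phi_{[n]}(\BI)$ into a $\K$-extension of $\Psi(\BI)$.
\end{enumerate}
In both cases the solution has size at most $|\BI|+\lambda$ and is functorial in $\BI$. \qed
\end{cor}

\begin{remark}\label{missing}
Two gaps separate these results from amalgamation in $\K_{\geq\Lambda}$, and hence from the usual route to an upward transfer.

First, we have not shown that independence is preserved under unions of chains of squares, or of higher systems. The induction on cardinality in \cite{Sh83,SV} needs this at limit stages.

Second, an arbitrary embedding between models of size $\Lambda$ need not come from a morphism of blueprints. Lemma \ref{transfer} extracts morphisms from such embeddings, but does not recover the embeddings themselves.
\end{remark}

\end{document}
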